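\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\tM}{\widetilde{\mathfrak{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rc}{\check{R}}
\newcommand{\uk}{\underline{k}}
\newcommand{\IC}{\mathbf{IC}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
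\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\renewcommand{\setminus}{\smallsetminus}

\title{A short proof of Ringel duality for hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braden and Mautner proved that equivariant perverse sheaves on an affine unimodular hypertoric variety, with coefficients in any field, form a highest weight category, and that Gale dual varieties give Ringel dual categories. We give a short proof. The highest weight property comes from a single inclusion of perverse sheaves. For the duality, we let the endomorphisms of resolution sheaves on both varieties act on one exterior algebra. The two actions need only be shown to commute, and this can be checked in characteristic zero.
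\end{abstract}

\maketitle

\section{Introduction}

To a field $k$ and an affine unimodular hypertoric variety $\M$, Braden and Mautner \cite{BM} attach a category $\Perv(\M,k)$ of perverse sheaves, as an analogue of the category of modules over a Schur algebra. Their main theorem says that it is a highest weight category, and that passing to the Gale dual variety $\M^!$ replaces it by its Ringel dual. They prove this by finding generators for the endomorphism rings of tilting and projective objects and computing how the generators act. The purpose of this paper is to prove the theorem without finding generators for either ring.

We begin by stating the theorem, outlining the argument, and recording what it owes to earlier work.

\subsection{Main results}
A unimodular lattice $V\subset\Z^I$ determines the variety $\M$, with an action of the torus $T=\Hom(V,\C^*)$. The objects of $\Perv(\M,k)$ are the $T$-equivariant perverse sheaves of $k$-vector spaces whose cohomology sheaves are locally constant on symplectic leaves. The leaves are indexed by the poset $\cF$ of cyclic flats of the matroid of $V$.

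\begin{theorem*}[Braden--Mautner]
For every field $k$, $\Perv(\M,k)$ is a highest weight category for the closure order on $\cF$.
\end{theorem*}

The variety $\M^!$ is defined by $V^\perp$, and its leaves are indexed by the complements $D^c$ of the sets $D\in\cF$. Each leaf gives a sheaf $\Omega^D$, pushed forward from a resolution of its closure, and a projective object $\Pi_D$, which represents a stalk of a hyperbolic restriction functor.

\begin{theorem*}[Braden--Mautner]
The sum of the $\Omega^D$ is a tilting generator, and there is a ring isomorphism
\[\textstyle
\End_{\Perv(\M,k)}\bigl(\bigoplus_{D\in\cF}\Omega^D\bigr)\cong
\End_{\Perv(\M^!,k)}\bigl(\bigoplus_{D\in\cF}\Pi_{D^c}\bigr)
\]
matching $\Omega^D$ with $\Pi_{D^c}$. The categories $\Perv(\M,k)$ and $\Perv(\M^!,k)$ are Ringel dual.
\end{theorem*}

\subsection{Resolution sheaves and an exterior algebra}
Hyperbolic restriction gives an exact functor $\Phi_E$ to vector spaces for every flat $E$, and the sum $\Phi$ of these functors is faithful. Applying $\Phi$ shows at once that the standard object $\Delta_D$ embeds in $\Omega^D$. This embedding and its Verdier dual produce a heredity chain, which proves the first theorem with no reference to $\M^!$.

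For the second theorem we take one resolution sheaf $\Omega^G$ for every cyclic \emph{set} $G$, and call their sum $\Omega$. With this redundant indexing, $\Phi(\Omega)$ has a basis labelled by all subsets of $I$. We identify it with the exterior algebra $\Lambda$ on $I$, which we realize as the span of the squarefree monomials in $H_T^\bullet(\M,\Omega)$. Thus $R=\End(\Omega)$ and its counterpart $R^!$ for $\M^!$ both act on $\Lambda$. If the actions commute, then $R^!$ embeds in $\End_R(\Lambda)=\End(\Phi)$, and a count of dimensions finishes the proof.

Both actions are defined over $\Z$, so it suffices to check that they commute over $\C$. The action of $R$ is linear over $H_T^\bullet(pt)$ and compatible with Verdier duality, which forces it to commute with two explicit differentials on $\Lambda$. The same holds for $R^!$. The identity $\partial\delta+\delta\partial=n$ in an exterior algebra on $n$ generators then shows that the two resulting centralizers commute.

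\subsection{The proof of Braden and Mautner}
We use no result of \cite{BM}, but we take several ideas from it. These are the sheaves $\Omega^D$ and the functors $\Phi_E$, the monomial basis of $\Phi_E(\Omega^D)$, and the plan of ending with a comparison of dimensions. The calculations in Proposition~\ref{prop:commute} extend their edge classes and their computation of the Poincar\'e pairing, with signs normalized as in their Section~8. As in their paper, the exactness of $\Phi_E$ is proved by the method of Mirkovi\'c and Vilonen \cite{MV}, and the tilting property by the parity argument of \cite{JMW}. The support property of monomials in Proposition~\ref{prop:Morse is Lambda} is familiar from the theory of stable envelopes \cite{MO,Sh}.

What we no longer need is the independence of $\Omega^D$ and $\Phi_E$ from the choices defining them, and with it the stratification theory and hyperk\"ahler rotation of \cite[\S9]{BM}. Nor do we need the partial resolutions, cellular bases and circuit classes of \cite[\S5]{BM}, the maps between projectives of \cite[\S6]{BM}, or the transitivity of hyperbolic restriction. Those methods yield further results, such as the hypertoric case of the Finkelberg--Kubrak conjecture, which we do not reprove.

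\subsection{Matroids and Laplacians}
The differentials on $\Lambda$ are those of Denham's bicomplex \cite{De}, and the decomposition in the proof of Proposition~\ref{prop:centralizer} is close to the spectral decompositions of \cite{KRS2,De}. A double centralizer theorem for the part of $\Lambda$ indexed by cyclic flats, valid over any principal ideal domain, appears in \cite{BM2}. We need only a characteristic zero statement, which we prove directly. Mautner \cite{Ma} has recently introduced an extended matroidal Schur algebra, which has an idempotent for every flat and acts on independence complexes. Our algebra $\cA$ is a close relative of it.

\subsection{Contents}
Section~\ref{sec:comb} contains the combinatorics. Section~\ref{sec:hyp} reviews hypertoric varieties and defines the resolution sheaves. The first theorem is proved in Section~\ref{sec:hw}. Section~\ref{sec:equiv} constructs the action of $R$ on $\Lambda$, and Section~\ref{sec:Gale} deduces the second theorem.

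\section{Arrangements and the exterior algebra}\label{sec:comb}

\subsection{Flats and cyclic sets}
Fix a finite set $I$ and a saturated sublattice $V\subset\Z^I$. Let $a_i\in V^*$ be the $i$th coordinate function, and let $M$ be the matroid of these vectors, with rank function $r$. We assume that $V$ is \emph{unimodular}: each basis of $M$ gives a $\Z$-basis of $V^*$. Loops and coloops are allowed.

For $S\subset I$, let $\cl S$ be its closure in $M$, and put
\[\cyc S=\{i\in S\mid i\in\cl(S\setminus i)\},\]
the union of the circuits in $S$. The set $S$ is a \emph{flat} if $\cl S=S$, and is \emph{cyclic} if $\cyc S=S$. The cyclic flats, ordered by reverse inclusion, form the poset $\cF$. Throughout, $E$ and $F$ denote flats, $G$ a cyclic set, and $D$ a cyclic flat. Both $\cl G$ and $\cyc E$ lie in $\cF$.

We have $\cyc S=G$ exactly when $S=G\sqcup X$ with $X$ independent in $M/G$. In that case $\cl S=E$ exactly when $G\subset E$ and $X$ is a basis of the minor
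\[M^G_E:=(M|E)/G.\]

Let $V_S\subset\Z^S$ and $V^S\subset\Z^{I\setminus S}$ be the image and kernel of the projection $V\to\Z^S$. They are unimodular, with matroids $M|S$ and $M/S$. Put $d^S=\rk V^S=r(I)-r(S)$.

\subsection{A convolution formula}
For a matroid $N$, let
\[h(N)=\sum_{X\text{ independent}}(-1)^{\rk N-|X|}.\]
This vanishes if $N$ has a coloop. The next lemma is a case of the Kook--Reiner--Stanton formula \cite{KRS1}.

\begin{lemma}\label{lem:convolution}
For $G\subset E$, the number of bases of $M^G_E$ is
\[\sum_{D\in\cF,\ G\subset D\subset E}h(M^G_D)\,h\bigl((M^D_E)^*\bigr).\]
\end{lemma}

\begin{proof}
Put $N=M^G_E$. By definition,
\[\sum_{J\subset E\setminus G}h(N|J)\,h((N/J)^*)=\sum_{X\subset J\subset X'}(-1)^{|X|+|J|+|X'|+\rk N},\]
where $X$ is independent and $X'$ is spanning in $N$. For fixed $X$ and $X'$ the sum over $J$ is $0$, unless $X=X'$ is a basis, when it is $1$. On the left, $N|J$ has a coloop unless $G\cup J$ is cyclic, and $(N/J)^*$ has a coloop unless $G\cup J$ is a flat.
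\end{proof}

\subsection{Two commuting algebras}
Let $\Lambda$ be the exterior algebra on generators $e_i$, $i\in I$, over a commutative ring which we indicate by a subscript when necessary. Declare the monomials $e_S$ to be orthonormal, and let $\iota_i$ be the transpose of $e_i\wedge-$. Let $\Lambda_E$ and $\Lambda^G$ be spanned by the $e_S$ with $\cl S=E$ and with $\cyc S=G$, respectively. Write $1_E$ and $1^G$ for the projections onto them, and put $\Lambda^G_E=\Lambda^G\cap\Lambda_E$.

The operator $\delta=\sum_i e_i\wedge-$ and its transpose $\partial=\sum_i\iota_i$ split as $\delta_h+\delta_v$ and $\partial_h+\partial_v$, where
\begin{align*}
\delta_he_S&=\sum_{i\notin\cl S}e_i\wedge e_S,&
\delta_ve_S&=\sum_{i\in\cl S}e_i\wedge e_S,\\
\partial_he_S&=\sum_{i\notin\cyc S}\iota_ie_S,&
\partial_ve_S&=\sum_{i\in\cyc S}\iota_ie_S.
\end{align*}
The operators $\delta_h$ and $\partial_h$ are transposes of each other; they change $\cl$ and preserve $\cyc$. The operators $\delta_v$ and $\partial_v$ are also transposes; they change $\cyc$ and preserve $\cl$. Put $\sigma e_S=(-1)^{|S|}e_S$. Let $\cA\subset\End(\Lambda_\C)$ be the algebra generated by $\delta_h$, $\partial_h$ and the $1_E$, and let $\cB$ be the algebra generated by $\partial_v\sigma$, $\sigma\delta_v$ and the $1^G$.

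\begin{proposition}\label{prop:centralizer}
Each of $\cA$ and $\cB$ is the centralizer of the other.
\end{proposition}

\begin{proof}
Give $e_S$ the bidegree $(r(S),|S|-r(S))$, so that $\delta_h$ and $\delta_v$ have bidegrees $(1,0)$ and $(0,1)$. The homogeneous components of $\delta^2=\partial^2=0$ and $\partial\delta+\delta\partial=|I|$ show that $\delta_h$ and $\partial_h$ anticommute with $\delta_v$ and $\partial_v$. Hence $\cA$ and $\cB$ commute. Both are closed under conjugate transpose, so they are semisimple, and $\Lambda_\C$ is a direct sum of simple $\cA\otimes\cB$-modules $W=L\otimes L'$. It is enough to show that different summands have non-isomorphic factors $L$ and non-isomorphic factors $L'$.

Choose $0\ne y\in W\cap\Lambda^G_E$ with $J=E\setminus G$ as small as possible. Since $\partial_h$ shrinks $E$ and $\delta_v$ enlarges $G$, both kill $y$. On $\Lambda^G_E$ they agree with $\partial_J=\sum_{i\in J}\iota_i$ and $\delta_J=\sum_{i\in J}e_i\wedge-$. Therefore
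\[|J|\,y=(\partial_J\delta_J+\delta_J\partial_J)\,y=0.\]
So $G=E$ is a cyclic flat $D$, and $W$ contains $e_D$. Different summands must give different $D$.

Now $W=\cB\cA e_D$, where $\cA e_D\subset\Lambda^D$ and $\cB$ preserves each $\Lambda_E$. Thus $D$ is the smallest flat $E$ with $1_EL\ne0$. In the same way $D$ is the largest cyclic set $G$ with $1^GL'\neq0$. Hence each of $L$ and $L'$ determines $D$.
\end{proof}

\section{Hypertoric varieties}\label{sec:hyp}

\subsection{The affine variety and its resolutions}\label{sec:standard}
Let $K$ be the kernel of $(\C^*)^I\to T=\Hom(V,\C^*)$, and let $T_S\subset T$ be the image of $(\C^*)^S$. The torus $(\C^*)^I$ acts on
\[Z=Z(V)=\{(z,w)\in T^*\C^I\mid (z_iw_i)_{i\in I}\in V_\C\},\]
and $\M=\M(V)$ is the affine quotient $Z\git K$. The functions $z_iw_i$ define a $T$-invariant map $\mu\colon\M\to V_\C$. We use the following standard facts. (They are usually stated for matroids without loops, but deleting a loop does not change the varieties.)

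\smallskip
(a) \cite[\S3]{BD}, \cite[\S2]{PW}. A point $x\in\M$ is represented by a unique closed $K$-orbit. The indices $i$ for which $z_i=w_i=0$ on this orbit form a flat $E$, which we call the \emph{type} of $x$. The stabilizer of $x$ is $T_E$. The points whose type contains $E$ form an irreducible closed subvariety $\M^E\cong\M(V^E)$ of dimension $2d^E$. The symplectic leaf $\cS_D$ consists of the points whose type $E$ has $\cyc E=D$; it is open in $\M^D$. The hyperk\"ahler moment map identifies the quotient of $\M$ by the maximal compact subgroup of $T$ with $V\otimes\R^3$, and takes $\M^E$ to $V^E\otimes\R^3$.

\smallskip
(b) \cite[\S\S3, 6]{BD}, \cite[\S\S1--2]{PW}. For a generic character $\alpha$ of $K$, the group $K$ acts freely on the $\alpha$-semistable locus of $Z$. The quotient $\tM=\tM(V)$ is smooth, and $\pi\colon\tM\to\M$ is projective, semismall, and an isomorphism over the open leaf. The fiber over the cone point $o$ is a deformation retract of $\tM$.

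\smallskip
(c) \cite{Ko1,Ko2}; see also \cite[\S3.2]{Pr}. Let $\cL_i$ be the equivariant line bundle on $\tM$ given by the $i$th coordinate character, so that $z_i$ and $w_i$ are invariant sections of $\cL_i$ and $\cL_i^{-1}$. Let $u_i$ be its equivariant Chern class. For $k$ equal to $\Z$ or a field, $H^\bullet_T(\tM;k)$ is the face ring
\[\textstyle k[M]=k[u_i\mid i\in I]\big/\bigl\langle\prod_{i\in X}u_i\mid X\text{ dependent}\bigr\rangle,\]
and $v\in V=H^2_T(pt;\Z)$ acts as $\sum v_iu_i$. The ordinary integral cohomology is torsion-free, with Poincar\'e polynomial $\sum_Xq^{2|X|}(1-q^2)^{\rk M-|X|}$, summed over independent sets. There is one $T$-fixed point $y_B$ for each basis $B$. At $y_B$ the classes $u_i$ with $i\notin B$ vanish, and the others restrict to the basis of $V$ dual to $\{a_i\}_{i\in B}$. These vectors and their negatives are the tangent weights.

\smallskip
We need the slices of \cite[2.4, 2.5]{PW} in a form which keeps track of line bundles, so we repeat the construction.

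\begin{lemma}\label{lem:slice}
Near a point $x$ of type $E$, the map $\pi$ is $T_E$-equivariantly isomorphic to
\[\tM(V_E)\times\C^{2d^E}\to\M(V_E)\times\C^{2d^E}\]
near a point of $\{o\}\times\C^{2d^E}$. The isomorphism respects the subvarieties $\M^F$ for $F\subset E$ and the bundles $\cL_i$ for $i\in E$. For $i\notin E$ the bundle $\cL_i$ becomes $T_E$-equivariantly trivial.
\end{lemma}

\begin{proof}
Choose a basis $B$ of $M/E$ and put $J=I\setminus(E\cup B)$. By unimodularity $V\to V_E\oplus\Z^B$ is an isomorphism. Hence $K\to(\C^*)^J$ is onto, and its kernel is the torus $K_E\subset(\C^*)^E$ attached to $V_E$.

We may suppose that $z_i\ne0$ for all $i\in J$ on the closed orbit over $x$, using $w_i$ in place of $z_i$ where necessary. These conditions define an open set $Z'\subset Z$. Setting $z_i=1$ and solving for $w_i$, for $i\in J$, gives
\[Z'\cong K\times^{K_E}\bigl(Z(V_E)\times T^*\C^B\bigr).\]
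The image of $Z\setminus Z'$ in $\M$ is closed and misses $x$. Over its complement, $Z$ and $Z'$ have the same quotients, for both characters $0$ and $\alpha$. All the assertions can be read off from the displayed isomorphism.
\end{proof}

If $D=\cyc E$, then $V_E=V_D\oplus\Z^{E\setminus D}$, so the local model is also $\tM(V_D)\times\C^{2d^D}\to\M(V_D)\times\C^{2d^D}$. Thus $\M$ and $\pi$ are locally trivial along each leaf.

\subsection{Perverse sheaves}
Let $k$ be a field, and work in the $T$-equivariant derived category of complexes constructible along the leaves.

\begin{lemma}\label{lem:local systems}
Every equivariant local system on $\cS_D$ is constant. In particular $H^1_T(\cS_D;k)=0$.
\end{lemma}

\begin{proof}
The points of type $D$ form a Zariski open subset of the smooth irreducible variety $\cS_D$, so it suffices to show that the monodromy on this subset is trivial. By (a), it is a compact torus bundle over the complement in $V^D\otimes\R^3$ of finitely many subspaces of codimension three. The base is simply connected, and the monodromy along the fibers is trivial because the stabilizer $T_D$ is connected.
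\end{proof}

The simple objects of $\Perv(\M,k)$ are therefore the self-dual sheaves $\IC_D$, $D\in\cF$, and $\End(\IC_D)=k$. For the inclusion $j\colon\cS_D\to\M$, put
\[\Delta_D={}^pH^0\bigl(j_!\uk[2d^D]\bigr),\qquad\nabla_D={}^pH^0\bigl(j_*\uk[2d^D]\bigr)=\D\Delta_D.\]
Consider the objects supported on a closed union of leaves in which $\cS_D$ is open. On these, $\Hom(\Delta_D,-)$ is the exact functor given by the fiber of the local system on $\cS_D$. So among these objects $\Delta_D$ is the projective cover of $\IC_D$, and dually $\nabla_D$ is its injective hull.

\subsection{Resolution sheaves}
For each cyclic set $G$, fix any resolution
\[\pi_G\colon\tM^G=\tM(V^G)\to\M(V^G)=\M^{\cl G}\subset\M\]
as in (b). The torus $T$ acts on it through $T/T_G$. Put
\[\Omega^G=\pi_{G*}\uk[2d^G],\qquad\Omega=\bigoplus_G\Omega^G,\qquad R=\End(\Omega).\]
By (b) and Lemma~\ref{lem:slice}, each $\Omega^G$ is a self-dual object of $\Perv(\M,k)$. Applying the same lemma and (c) to $V^G$, and splitting $T$ as $T_G\times T/T_G$, gives the following description of its stalks. Here $k$ may also be $\Z$.

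\begin{corollary}\label{cor:fibers}
Let $x$ have type $E$. The fiber $\pi_G^{-1}(x)$ is empty unless $G\subset E$. If $G\subset E$, then:
\begin{enumerate}
\item its cohomology is even, its Euler characteristic is the number of bases of $M^G_E$, and its Betti number in degree $2(d^G-d^E)$ is $h(M^G_E)$;
\item the restriction $H_T^\bullet(\tM^G)\to H^\bullet_{T_E}(\pi_G^{-1}(x))$ is the map
\[H^\bullet_{T_G}(pt)\otimes k[M/G]\to H^\bullet_{T_G}(pt)\otimes k[M^G_E]\]
which sets $u_i=0$ for $i\notin E$.\qed
\end{enumerate}
\end{corollary}

\section{Morse functors and the highest weight structure}\label{sec:hw}

In this section $k$ is a field.

\subsection{Morse functors}
For each flat $E$, fix a cocharacter $\xi$ of $T_E$ which does not factor through $T_F$ for any flat $F\not\supset E$. Its fixed locus is $\M^E$. Let $g_\pm\colon\M^\pm\to\M$ be the closed inclusions of its attracting and repelling sets, let $f_\pm\colon\M^E\to\M^\pm$ be the inclusions, and let $p_\pm\colon\M^\pm\to\M^E$ be the limit maps. Put $\Psi_\pm=p_{\pm!}\,g_\pm^*$. Braden's theorem \cite[Theorem 1]{Br} gives natural isomorphisms
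\begin{equation}\label{eq:Braden}
\Psi_+P\cong f_-^*g_-^!P\cong\D\Psi_-\D P
\end{equation}
for equivariant complexes $P$.

Fix a point $x_E$ of type $E$ near which $\M^E$ is smooth and the finitely many complexes $\Psi_+\IC_D$ have locally constant cohomology sheaves. The same then holds for $\Psi_+P$ for every $P\in\Perv(\M,k)$. Put $Y_E=p_+^{-1}(x_E)$ and
\[\Phi_E(P)=H^{-2d^E}\bigl((\Psi_+P)_{x_E}\bigr)=H_c^{-2d^E}(Y_E,P),\qquad\Phi=\bigoplus_E\Phi_E.\]
For $E\in\cF$, this is the Morse stalk functor of \cite{BM}.

\begin{lemma}\label{lem:dimension}
Every component of $Y_E\cap\M^D$ has dimension at most $d^D-d^E$.
\end{lemma}

\begin{proof}
Each fiber of $(z,w)\mapsto(z_iw_i)$ is a finite union of $(\C^*)^I$-orbits, so each fiber of $\mu$ is a finite union of $T$-orbits. The set $Y_E$ lies in one such fiber. If $y$ and $ty$ both lie in $Y_E$, then $t$ fixes $x_E$. So $Y_E$ is a finite union of $T_E$-orbits. If one of them lies in $\M^D$, then so does $x_E$. Hence $D\subset E$, and the orbit has dimension at most $\dim T_E/T_D=d^D-d^E$.
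\end{proof}

\begin{proposition}\label{prop:exact}
For $P\in\Perv(\M,k)$, the stalk $(\Psi_+P)_{x_E}$ is concentrated in degree $-2d^E$. The functor $\Phi$ is exact and faithful, and $\dim\Phi_E(\Omega^G)=\dim\Lambda^G_E$.
\end{proposition}

\begin{proof}
On $\cS_D$ the complex $P$ lives in degrees $\le-2d^D$. By Lemma~\ref{lem:dimension}, $H^i_c(Y_E\cap\cS_D,P)=0$ for $i>-2d^E$. So $(\Psi_+P)_{x_E}$ lives in degrees $\le-2d^E$. The same argument applies to $\Psi_-\D P\cong\D\Psi_+P$. Near $x_E$, the complex $\Psi_+P$ is locally constant on a manifold of real dimension $4d^E$, so this second bound says that its stalk lives in degrees $\ge-2d^E$.

It follows that $\Phi$ is exact. Since $Y_D\cap\M^D=\{x_D\}$, we have $\Phi_D(\IC_D)=k$, so $\Phi$ is faithful.

Finally, $\dim\Phi_E(\Omega^G)$ is now the compactly supported Euler characteristic of $\pi_G^{-1}(Y_E)$. The complement of $\pi_G^{-1}(x_E)$ in this variety contributes zero, since $\C^*$ acts on it through $\xi$ without fixed points. Now apply Corollary~\ref{cor:fibers}(1).
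\end{proof}

\subsection{A heredity chain}

\begin{lemma}\label{lem:embedding}
There are an injection $\Delta_D\to\Omega^D$ and a surjection $\Omega^D\to\nabla_D$.
\end{lemma}

\begin{proof}
Apply ${}^pH^0$ to the adjunction map $j_!\uk[2d^D]\to\Omega^D$. By Proposition~\ref{prop:exact}, $\Phi_E({}^pH^0C)=H_c^{-2d^E}(Y_E,C)$ for any complex $C$ in our category. So $\Phi_E$ takes the resulting map $\Delta_D\to\Omega^D$ to the extension by zero
\[H_c^{2m}(Y_E\cap\cS_D)\to H^{2m}_c(\pi_D^{-1}(Y_E)),\qquad m=d^D-d^E.\]
By semismallness and Lemma~\ref{lem:dimension}, the variety $\pi_D^{-1}(Y_E)$ has dimension at most $m$. The target therefore has a basis indexed by its $m$-dimensional components, and the map is the inclusion of the span of those which meet the open subset $Y_E\cap\cS_D$. As $\Phi$ is exact and faithful, $\Delta_D\to\Omega^D$ is injective. Its Verdier dual is the required surjection.
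\end{proof}

Let $\Rc=\End(\Phi)$. All modules below are finite-dimensional.

\begin{theorem}\label{thm:hw}
The category $\Perv(\M,k)$ is highest weight for the poset $\cF$, with standard objects $\Delta_D$. The functor $\Phi$ identifies it with the category of $\Rc$-modules, and
\[\dim\Rc=\sum_{D\in\cF}(\dim\Phi(\Delta_D))^2.\]
\end{theorem}

\begin{proof}
Take any object $P$ having $\Omega$ as a summand, and let $\langle P\rangle$ be the full subcategory of subquotients of finite sums of copies of $P$. It contains every $\Delta_D$ and $\nabla_D$, by Lemma~\ref{lem:embedding}. Like any exact faithful functor to finite-dimensional vector spaces, $\Phi$ identifies $\langle P\rangle$ with the modules over the finite-dimensional algebra $A=\End(\Phi|_{\langle P\rangle})$ \cite[Lemma 2.13]{DM}.

List $\cF$ as $D_1,\dots,D_s$ so that the union of the first $i$ leaves is closed for each $i$. Let $A_i$ be the quotient of $A$ whose modules are the objects of $\langle P\rangle$ supported on this union. Put $D=D_i$, and let $\eta\in A_i$ be a primitive idempotent belonging to $\IC_D$. Then
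\[A_{i-1}=A_i/A_i\eta A_i,\quad A_i\eta\cong\Phi(\Delta_D),\quad\eta A_i\cong\Phi(\nabla_D)^*,\quad\eta A_i\eta=k.\]

Since $\IC_D$ occurs once in $\Omega^D$, the element $\eta$ acts on $W=\Phi(\Omega^D)$ as a rank one operator $y\otimes\lambda\in W\otimes W^*$. Up to scalars, the only module maps $A_i\eta\to W$ and $\eta A_i\to W^*$ are then $b\mapsto by$ and $b'\mapsto\lambda b'$. By Lemma~\ref{lem:embedding} both are injective. Their tensor product is the composition
\[A_i\eta\otimes_k\eta A_i\twoheadrightarrow A_i\eta A_i\to\End_k(W)=W\otimes W^*.\]
So the first arrow is an isomorphism and the second is injective.

The isomorphism shows that $A_i\eta A_i$ is a projective $A_i$-module. Hence $A$ is quasi-hereditary with standard modules $\Phi(\Delta_D)$, for every total order refining $\cF$. It also shows that $A$ has the dimension stated for $\Rc$, since $\Delta_D$ and $\nabla_D$ have the same composition factors.

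The injectivity shows, by induction on $i$, that $A$ acts faithfully on $\Phi(\Omega)$. So $A$ embeds in a sum of copies of $\Phi(\Omega)$, and $P\in\langle\Omega\rangle$. As $P$ was arbitrary, $\langle\Omega\rangle=\Perv(\M,k)$ and $A=\Rc$.
\end{proof}

In particular each $\Phi_E$ is represented by a projective object $\Pi_E$. Since $\Phi_D(\IC_D)\ne0$, the sum $\bigoplus_{D\in\cF}\Pi_D$ is a projective generator.

\subsection{Tilting objects}\label{sec:tilting}
We recall three general facts about modules over a quasi-hereditary algebra $A$ whose simple modules have endomorphism ring $k$ \cite{Ri}.
\begin{enumerate}
\item[(T1)] A module $W$ has a $\Delta$-filtration if and only if $\Ext^1(W,\nabla_D)=0$ for all $D$. The multiplicities are then $(W:\Delta_D)=\dim\Hom(W,\nabla_D)$.
\item[(T2)] If $W$ is tilting, meaning that it has both a $\Delta$-filtration and a $\nabla$-filtration, then $\dim\End_A(W)=\sum_D(W:\Delta_D)(W:\nabla_D)$.
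\item[(T3)] If $W$ is a tilting generator, meaning that in addition every indecomposable tilting module is a summand of it, then $A$ is the centralizer of $\End_A(W)$ in $\End_k(W)$. (See also \cite[\S1]{Mi}.)
\end{enumerate}
In the last case the Ringel dual is the category of modules over $\End_A(W)^{\mathrm{opp}}$, with the order on the weights reversed.

\begin{proposition}\label{prop:tilting}
Each $\Omega^G$ is tilting. The multiplicity $(\Omega^G:\Delta_D)$ is $h(M^G_D)$ if $G\subset D$, and is zero otherwise.
\end{proposition}

\begin{proof}
Let $j\colon\cS_D\to\M$ be the inclusion. The complex $C=j^*\Omega^G[-2d^D]$ has constant cohomology sheaves, which lie in even degrees $\le0$ by Corollary~\ref{cor:fibers}(1) and perversity. The cone of $\nabla_D\to j_*\uk[2d^D]$ lies in positive perverse degrees, so $\Ext^1(\Omega^G,\nabla_D)$ injects into
\[\Hom(\Omega^G,j_*\uk[2d^D+1])=\Hom(C,\uk[1]).\]
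Since $\cH^{-1}C=0$, this is a quotient of $\Hom(\cH^0C,\uk[1])$, which vanishes by Lemma~\ref{lem:local systems}. By (T1) and self-duality, $\Omega^G$ is tilting. The dimension of $\Hom(\Omega^G,\nabla_D)=\Hom(C,\uk)$ is the rank of $\cH^0C$, which is given by Corollary~\ref{cor:fibers}(1).
\end{proof}

Since $\Omega^D$ has support $\M^D$, the indecomposable tilting object of highest weight $D$ is a summand of it. So $\bigoplus_{D\in\cF}\Omega^D$ and $\Omega$ are tilting generators.

\section{Equivariant computations}\label{sec:equiv}

In this section $k$ is $\Z$ or a field. The definitions of $\Omega$ and $R=R_k$ make sense in either case, and $R$ acts $H^\bullet_T(pt)$-linearly on
\[H_T^\bullet(\M,\Omega)=\bigoplus_GH_T^{\bullet+2d^G}(\tM^G).\]

\begin{lemma}\label{lem:scalars}
Extension of scalars gives an isomorphism $R_\Z\otimes k\to R_k$.
\end{lemma}

\begin{proof}
Put $m=d^G+d^{G'}$. Adjunction and base change identify $\Hom(\Omega^G,\Omega^{G'})$, naturally in $k$, with the equivariant Borel--Moore homology of $\tM^G\times_\M\tM^{G'}$ in degree $2m$. By semismallness this variety has dimension at most $m$. So the group is free on the classes of its $m$-dimensional components.
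\end{proof}

\subsection{Squarefree classes}
For $S\subset I$ with $\cyc S=G$ and $\cl S=E$, put
\[u_S=\prod_{i\in S\setminus G}u_i\in H_T^{2(d^G-d^E)}(\tM^G)\subset H_T^{-2d^E}(\M,\Omega).\]
These classes are linearly independent. We identify their span with $\Lambda$ by setting $u_S=\pm e_S$, with signs chosen as follows. By unimodularity, the vectors $a_i$, $i\in S$, span the cocharacter lattice of $T_E$. For each flat $E$, fix a generator $\omega_E$ of the top exterior power of this lattice. If $S\setminus G=\{i_1,\dots,i_m\}$, we set
\[u_S=\epsilon\,e_{i_1}\wedge\dots\wedge e_{i_m}\wedge e_G,\quad\text{where}\quad a_{i_1}\wedge\dots\wedge a_{i_m}\wedge\omega_{\cl G}=\epsilon\,\omega_E.\]
Here $\epsilon=\pm1$, and the result does not depend on the order of $i_1,\dots,i_m$.

Let $\rho_F\colon H_T^\bullet(\M,\Omega)\to H^\bullet_{T_F}(\Omega_{x_F})$ be the restriction to the stalk at $x_F$. It is a map of $R$-modules.

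\begin{lemma}\label{lem:stable}
The action of $R$ preserves each $\Lambda_E$.
\end{lemma}

\begin{proof}
We show that $\Lambda_E$ is the degree $-2d^E$ part of $\bigcap_{F\not\supset E}\ker\rho_F$. By Corollary~\ref{cor:fibers}(2), the $G$th summand of this intersection is spanned over $H^\bullet_{T_G}(pt)$ by the nonzero monomials of $k[M/G]$ whose support $X$ has $\cl(G\cup X)\supset E$. This condition forces $|X|\ge r(E)-r(G)=d^G-d^E$. In degree $2(d^G-d^E)$, therefore, only the squarefree monomials with $\cl(G\cup X)=E$ remain.
\end{proof}

\begin{proposition}\label{prop:Morse is Lambda}
If $k$ is a field, then $\Phi_E(\Omega)\cong\Lambda_E$ as $R$-modules.
\end{proposition}

\begin{proof}
By \eqref{eq:Braden} and Proposition~\ref{prop:exact}, the stalk $(g_-^!\Omega)_{x_E}$ is $\Phi_E(\Omega)$ placed in degree $-2d^E$. In this degree its ordinary and equivariant cohomology agree, so we get a map of $R$-modules
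\[\theta\colon\Phi_E(\Omega)\cong H^{-2d^E}_{T_E}\bigl((g_-^!\Omega)_{x_E}\bigr)\to H_{T_E}^{-2d^E}(\Omega_{x_E}).\]
The map $\rho_E$ is injective on $\Lambda_E$ by Corollary~\ref{cor:fibers}(2), and $\dim\Phi_E(\Omega)=\dim\Lambda_E$. So it suffices to show that the image of $\theta$ contains $\rho_E(\Lambda_E)$. This holds if each $u_S\in\Lambda_E$ vanishes over $\M\setminus\M^-$, since $u_S$ then lifts to $H_T^\bullet(\M^-,g_-^!\Omega)$.

Put $G=\cyc S$ and $X=S\setminus G$, and write $\xi=\sum_{i\in S}\xi_ia_i$ with $\xi_i\in\Z$. The action of $\xi$ on $\M(V^G)$ is induced by the action on $Z(V^G)$ which scales $(z_i,w_i)$ by $(t^{\xi_i},t^{-\xi_i})$ for $i\in X$ and fixes the other coordinates. For $i\in X$, let $s_i=z_i$ if $\xi_i>0$, and $s_i=w_i$ otherwise. A point at which all the $s_i$ vanish has a limit as $t\to\infty$, so it maps into $\M^-$. Thus $(s_i)_{i\in X}$ is an invariant section of $\bigoplus_{i\in X}\cL_i^{\pm1}$ with no zeros over $\M\setminus\M^-$. The Euler class of this bundle is $\pm u_S$.
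\end{proof}

\subsection{The horizontal differentials}

\begin{proposition}\label{prop:commute}
The action of $R_\C$ on $\Lambda_\C$ commutes with $\cA$.
\end{proposition}

\begin{proof}
It commutes with the $1_E$ by Lemma~\ref{lem:stable}. We show that it commutes with $\delta_h$ and that its image is closed under transposition. It then commutes with $\partial_h$ as well.

Step 1: $\delta_h$. Take flats $F\subset E$ with $r(E)=r(F)+1$, and choose $v\in V^F\setminus V^E$. Regarding $v$ as a class in $H_T^2(pt)$, we have by (c)
\[v\cdot u_S=\sum_{i\notin F}v_i\,u_{S\cup i}\qquad\text{if }\cl S=F.\]
The terms lying in $\Lambda_E$ are those with $i\in E\setminus F$. For such $i$, write $a_i\wedge\omega_F=\epsilon_i\omega_E$, so that $u_{S\cup i}=\epsilon_i\,e_i\wedge u_S$. Contracting the first equation with $v$ gives $v_i\omega_F=\epsilon_i\,\iota_v\omega_E$. Hence $c=\epsilon_iv_i$ does not depend on $i$, and it is nonzero because $v\notin V^E$. It follows that
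\[1_E(v\cdot y)=c\,1_E\delta_hy\qquad\text{for }y\in\Lambda_F.\]
Since $R$ commutes with $v$, it commutes with each $1_E\delta_h1_F$, and so with $\delta_h$.

Step 2: transposition. For $f\in R$, the Verdier dual $\D f\in R$ is adjoint to $f$ under the Poincar\'e pairing between the compactly supported and the ordinary equivariant cohomology of $\coprod_G\tM^G$. There are finitely many $T$-fixed points. By the localization theorem, the two groups therefore agree over the fraction field of $H_T^\bullet(pt)$, and the pairing is
\[\langle b,b'\rangle=\sum_{y\text{ fixed}}\frac{b|_y\,b'|_y}{\text{product of the tangent weights at }y}.\]

We compute it on $\Lambda_E$. Distinct classes $u_S,u_{S'}\in\Lambda_E$ are orthogonal. Indeed, either they live on different components, or they come from two bases of $M^G_E$, whose union is dependent. If $\cyc S=G$, then $u_S$ is nonzero exactly at the fixed points of $\tM^G$ indexed by $(S\setminus G)\cup B$, where $B$ is a basis of $M/E$. At such a point the classes $u_i$, $i\in B$, restrict to the basis $\{v_{B,i}\}$ of $V^E$ dual to $\{a_i\}_{i\in B}$. Hence
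\[\langle u_S,u_S\rangle=(-1)^{d^G}c_E,\qquad c_E=\sum_B\prod_{i\in B}v_{B,i}^{-2}.\]
The factor $c_E$ depends only on $E$. It is nonzero, being a nonempty sum of squares of nonzero real rational functions.

Let $\tau\in R$ act on $\Omega^G$ by $(-1)^{d^G}$. Since $f$ and $\D f$ preserve each $\Lambda_E$, the transpose of $f$ on $\Lambda$ is the action of $\tau(\D f)\tau\in R$.
\end{proof}

\section{Gale duality}\label{sec:Gale}

The lattice $V^!=V^\perp\subset\Z^I$ is unimodular, with matroid $M^*$. We mark everything attached to it with the symbol $!$. Matroid duality gives
\[\cl^!(S^c)=(\cyc S)^c,\qquad\cyc^!(S^c)=(\cl S)^c,\qquad(M^*)^{E^c}_{G^c}=(M^G_E)^*.\]
In particular, taking complements exchanges flats and cyclic sets.

The operators $\iota_i\sigma$ anticommute and square to zero. So there is a linear map $\Gamma\colon\Lambda\to\Lambda$ with $\Gamma(1)=e_I$ and $\Gamma(e_i\wedge y)=\iota_i\sigma\,\Gamma(y)$. It sends $e_S$ to $\pm e_{S^c}$, so it is orthogonal. Conjugation by $\Gamma$ takes $1^!_{G^c}$ to $1^G$ and $\delta_h^!$ to $\partial_v\sigma$, and hence takes $\partial^!_h$ to $\sigma\delta_v$. Thus it takes $\cA^!$ to $\cB$. From now on we let $R^!$ act on $\Lambda$ by conjugating the action of Section~\ref{sec:equiv} by $\Gamma$.

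\begin{lemma}\label{lem:actions commute}
For every field $k$, the actions of $R_k$ and $R^!_k$ on $\Lambda_k$ commute.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:commute}, $R_\C$ commutes with $\cA$ and $R^!_\C$ commutes with $\cB$. By Proposition~\ref{prop:centralizer}, they act through $\cB$ and $\cA$ respectively, so they commute with each other. Hence $R_\Z$ and $R^!_\Z$ commute on the lattice $\Lambda_\Z\subset\Lambda_\C$. Now apply Lemma~\ref{lem:scalars}.
\end{proof}

\begin{lemma}\label{lem:count}
For every field $k$, we have $\dim\Rc=\dim R^!$.
\end{lemma}

\begin{proof}
Fix a flat $E$. If $D\not\subset E$, then $Y_E$ misses $\M^D$ and $\Phi_E(\Delta_D)=0$. So for each cyclic flat $G\subset E$, Propositions~\ref{prop:exact} and~\ref{prop:tilting} show that the number of bases of $M^G_E$ is
\[\dim\Phi_E(\Omega^G)=\sum_{D\in\cF,\ G\subset D\subset E}h(M^G_D)\dim\Phi_E(\Delta_D).\]
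This system of equations is unitriangular. Comparing it with Lemma~\ref{lem:convolution}, and then using Proposition~\ref{prop:tilting} for $\M^!$, we get
\[\dim\Phi_E(\Delta_D)=h\bigl((M^D_E)^*\bigr)=\bigl((\Omega^!)^{E^c}:\Delta^!_{D^c}\bigr)\]
for $D\subset E$. For $D\not\subset E$ both outer terms vanish. Summing over $E$ gives $\dim\Phi(\Delta_D)=(\Omega^!:\Delta^!_{D^c})$. The lemma follows from Theorem~\ref{thm:hw}, (T2) and the self-duality of $\Omega^!$.
\end{proof}

We have already seen that $\bigoplus_{D\in\cF}\Omega^D$ is a tilting generator. The following completes the proof of the second theorem of the introduction.

\begin{theorem}
For every field $k$, there is a ring isomorphism
\[\textstyle
\End_{\Perv(\M,k)}\bigl(\bigoplus_{D\in\cF}\Omega^D\bigr)\cong
\End_{\Perv(\M^!,k)}\bigl(\bigoplus_{D\in\cF}\Pi_{D^c}\bigr)
\]
matching $\Omega^D$ with $\Pi_{D^c}$. As a highest weight category, the Ringel dual of $\Perv(\M,k)$ is equivalent to $\Perv(\M^!,k)$, with $D$ corresponding to $D^c$.
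\end{theorem}

\begin{proof}
Identify $\Phi(\Omega)$ with $\Lambda$ by Proposition~\ref{prop:Morse is Lambda}. It is a tilting generator for $\Rc$ with endomorphism ring $R$, so by (T3) the centralizer of $R$ in $\End_k(\Lambda)$ is $\Rc$. The action of $R^!$ on $\Lambda\cong\Phi^!(\Omega^!)$ is faithful, because $\Phi^!$ is faithful. Lemma~\ref{lem:actions commute} therefore gives $R^!\subset\Rc$, and Lemma~\ref{lem:count} gives $R^!=\Rc$.

Exchanging $V$ and $V^!$, we obtain an isomorphism $R\cong\Rc^!$. It matches the projection onto $\Omega^G$ with the projection onto $\Phi^!_{G^c}$, since both act on $\Lambda$ as $1^G$. Verdier duality is an anti-automorphism of $R$ which fixes these idempotents. So we also have
\[\textstyle R^{\mathrm{opp}}\cong\Rc^!=\End\bigl(\bigoplus_G\Pi_{G^c}\bigr)^{\mathrm{opp}}.\]
Keeping only the summands with $G\in\cF$ gives the first assertion. Passing to modules and using Theorem~\ref{thm:hw} identifies the Ringel dual of $\Perv(\M,k)$ with $\Perv(\M^!,k)$.

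It remains to match the labels of the simple objects. Let $L$ be the simple $R^{\mathrm{opp}}$-module attached to the indecomposable tilting object of highest weight $D$. That object is a summand of $\Omega^D$, and it is a summand of $\Omega^G$ only if $G\subset D$. So $D$ is the largest $G$ for which $1^G$ acts nontrivially on $L$. Likewise $D$ is the largest $G$ with $\Phi^!_{G^c}(\IC_{D^c})\ne0$. Hence $L$ corresponds to $\IC_{D^c}$. Since $D\mapsto D^c$ reverses the order, the two highest weight structures agree.
\end{proof}

\begin{thebibliography}{KRS2}

\bibitem[BD]{BD} R.~Bielawski and A.~Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003), 209--216.

\bibitem[BM]{BM} T.~Braden and C.~Mautner, \emph{Ringel duality for perverse sheaves on hypertoric varieties}, Adv. Math. \textbf{344} (2019); arXiv:1709.03004.

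\bibitem[BM2]{BM2} T.~Braden and C.~Mautner, \emph{Matroidal Schur algebras}, J. Algebraic Combin. \textbf{46} (2017); arXiv:1609.04507.

\bibitem[DM]{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem[De]{De} G.~Denham, \emph{The combinatorial Laplacian of the Tutte complex}, J. Algebra \textbf{242} (2001), 160--175.

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves and tilting modules}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 257--275.

\bibitem[Ko1]{Ko1} H.~Konno, \emph{Equivariant cohomology rings of toric hyperk\"ahler manifolds}, in: Quaternionic structures in mathematics and physics (Rome, 1999), 231--240.

\bibitem[Ko2]{Ko2} H.~Konno, \emph{Cohomology rings of toric hyperk\"ahler manifolds}, Internat. J. Math. \textbf{11} (2000), 1001--1026.

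\bibitem[KRS1]{KRS1} W.~Kook, V.~Reiner and D.~Stanton, \emph{A convolution formula for the Tutte polynomial}, J. Combin. Theory Ser. B \textbf{76} (1999), 297--300.

\bibitem[KRS2]{KRS2} W.~Kook, V.~Reiner and D.~Stanton, \emph{Combinatorial Laplacians of matroid complexes}, J. Amer. Math. Soc. \textbf{13} (2000), 129--148.

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque \textbf{408} (2019).

\bibitem[Ma]{Ma} C.~Mautner, \emph{Flag space, matroidal Schur algebras and the Steinberg representation}, arXiv:2607.20779.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Mi]{Mi} Y.~Miyashita, \emph{Tilting modules of finite projective dimension}, Math. Z. \textbf{193} (1986), 113--146.

\bibitem[Pr]{Pr} N.~Proudfoot, \emph{A survey of hypertoric geometry and topology}, in: Toric topology, Contemp. Math. \textbf{460} (2008); arXiv:0705.4236.

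\bibitem[PW]{PW} N.~Proudfoot and B.~Webster, \emph{Intersection cohomology of hypertoric varieties}, J. Algebraic Geom. \textbf{16} (2007), 39--63.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991), 209--223.

\bibitem[Sh]{Sh} D.~Shenfeld, \emph{Abelianization of stable envelopes in symplectic resolutions}, Ph.D. thesis, Princeton University, 2013.

\end{thebibliography}

\end{document}
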